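\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,bbm,enumerate}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\dx}{\;\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\Fix}{Fix}
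\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence without integral operators]{Convergence of stochastic semigroups without integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47D06; 47D07; 43A07; 60B15}

\begin{abstract}
Tauberian theorems for stochastic semigroups on $L^1$ usually assume that the semigroup contains a partial integral operator. We determine what happens without this assumption in two settings.

First, a bounded positive $C_0$-semigroup on $L^1$ converges uniformly to an operator of finite rank if and only if all its invariant finitely additive measures are countably additive. In particular, irreducibility of the dual semigroup alone forces a stochastic semigroup to converge uniformly. Second, we settle the complete mixing problem for every connected, second countable, locally compact group: all ergodic and strictly aperiodic random walks are completely mixing if and only if the group is non-amenable or each commutator has a relatively compact conjugacy class.
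\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Uniform convergence of partially integral semigroups}

Let $L^1 := L^1(\Omega,\mu) \neq \{0\}$ for a $\sigma$-finite measure space. A \emph{density} is a positive function of norm $1$, and an operator on $L^1$ is \emph{stochastic} if it maps densities to densities. A positive semigroup is \emph{partially integral} if one of its members dominates a non-zero positive integral operator. Since the work of Pich\'or and Rudnicki \cite{PR}, this has been the standard hypothesis for passing from ergodic properties of a semigroup to its convergence.

Gl\"uck and Martin \cite{GM} carried out this passage for the operator norm. They showed that an irreducible, stochastic and partially integral $C_0$-semigroup converges uniformly if its Ces\`aro means do so, or if its dual semigroup on $L^\infty$ is irreducible. The rotation semigroup on the circle shows that the first criterion needs the integral operator. We will see that the second one does not.

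\subsection*{Strong convergence of random walks}

For strong convergence, the role of the integral operator is the subject of a classical problem. Let $G$ be a locally compact group (all groups are second countable in this article), and let $L^1_0(G)$ consist of the functions in $L^1(G)$ with integral $0$. A probability measure $\nu$ on $G$ defines the stochastic operator $f \mapsto f * \nu$. Write $\nu^n$ for the convolution powers and $C_n(\nu) := \frac1n \sum_{k=0}^{n-1} \nu^k$. One calls $\nu$
\begin{itemize}
\item \emph{ergodic} if $\norm{f * C_n(\nu)} \to 0$ for all $f \in L^1_0(G)$,
\item \emph{completely mixing} if $\norm{f * \nu^n} \to 0$ for all $f \in L^1_0(G)$,
\item \emph{strictly aperiodic} if it is not supported by a coset of a proper closed normal subgroup.
\end{itemize}
The \emph{complete mixing problem} asks whether ergodicity and strict aperiodicity imply complete mixing; see \cite{Ro81, LW, Ja}. The answer is positive if the operator has a partially integral power, i.e., if $\nu$ is spread out \cite{Gl}. It is also positive on groups with small conjugation invariant neighbourhoods of the identity \cite{Ja}, which include the abelian, compact and discrete groups.

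\subsection*{Contributions of this article}

For a semigroup $\calT = (T_t)_{t \ge 0}$ on $L^1$ we set
\[
\Fix \calT'' := \{ m \in (L^\infty)' : \ m(T_t'u) = m(u) \text{ for all } u \in L^\infty, \ t \ge 0 \}.
\]
Its elements are the invariant bounded finitely additive measures that vanish on null sets. The countably additive ones are those in $L^1 \subseteq (L^\infty)'$. A positive element with $m(\one) = 1$ is an \emph{invariant mean}. Our first result needs neither an integral operator, nor irreducibility, nor conservation of mass.

\begin{theorem} \label{thm:uniform}
For a bounded positive $C_0$-semigroup $\calT$ on $L^1$, the following assertions are equivalent:
\begin{enumerate}[\upshape (i)]
\item $T_t$ converges in operator norm to an operator of finite rank as $t \to \infty$.
\item Every element of $\Fix \calT''$ is countably additive.
\item $\Fix \calT''$ is finite-dimensional.
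\item $\Fix \calT''$ has fewer than $2^{\mathfrak c}$ elements, where $\mathfrak c = 2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

A semigroup is \emph{irreducible} if it leaves no non-trivial norm closed ideal invariant. We write $\one \otimes g$ for the operator $f \mapsto (\int f \dx\mu)\, g$.

\begin{corollary} \label{cor:stochastic}
Let $\calT$ be a stochastic $C_0$-semigroup on $L^1$.
\begin{enumerate}[\upshape (a)]
\item $T_t$ converges in operator norm to an operator of rank $1$ if and only if $\calT$ has exactly one invariant mean.
\item $T_t$ converges in operator norm to $\one \otimes g$ for an almost everywhere strictly positive density $g$ if and only if the dual semigroup on $L^\infty$ is irreducible.
\end{enumerate}
\end{corollary}

Our second result identifies the connected groups on which the strong Tauberian theorem holds without an integral operator.

\begin{theorem} \label{thm:strong}
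For a connected locally compact group $G$, the following assertions are equivalent:
\begin{enumerate}[\upshape (i)]
\item Every ergodic and strictly aperiodic probability measure on $G$ is completely mixing.
\item Every ergodic probability measure with support $G$ is completely mixing.
\item Either $G$ is not amenable, or every commutator $[x,y] = xyx^{-1}y^{-1}$ has a relatively compact conjugacy class.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}[(a)]
\item At the end of \cite[Section~4]{GM} it is asked whether uniform mean ergodicity yields irreducibility of the dual semigroup without the detour via convergence, which is the one step there that uses the integral operator. Without that operator the implication is false: by Corollary~\ref{cor:stochastic} it fails for every uniformly mean ergodic stochastic semigroup that does not converge uniformly, for instance for the rotation semigroup.

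\item Condition~(iii) of Theorem~\ref{thm:strong} holds for the Heisenberg groups and for $\bbR^2 \rtimes \mathrm{SO}(2)$. It fails for the $ax+b$ group, for $\bbR^3 \rtimes \mathrm{SO}(3)$, and for all simply connected nilpotent Lie groups of step at least $3$.
\end{enumerate}
\end{remarks}

\subsection*{Related results}

For a single Markov operator, the link between invariant finitely additive measures and quasi-compactness goes back to Horowitz \cite{Ho} and Lotz \cite{Lo}. In continuous time, arguments of this type give uniform convergence of the \emph{means}; compare \cite[Section~D-IV-4]{Na}. Theorem~\ref{thm:uniform} gives convergence of the semigroup itself. For the rotation semigroup it reduces to the non-uniqueness of invariant means due to Rudin \cite{Ru} and Granirer \cite{Gr}; see also \cite{Ro76}. From their work we take the observation that a dense open set contains a translate of every finite set.

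The closest relative of Theorem~\ref{thm:strong} is the recent classification by B\'enard and Frisch \cite{BF} of the connected Lie groups on which all adapted measures are ergodic. The implication ``(iii) $\Rightarrow$ (i)'' is a statement of this kind, and we include its proof for completeness; it uses the familiar device of swapping two steps of the walk (see e.g.\ \cite{DH}). The main point is ``(ii) $\Rightarrow$ (iii)'', where the walk has to be ergodic and still remember its origin. There we use almost invariant steps as in \cite{Ro81, KV} and a version of the switching elements of \cite{FHTV}. We combine them by grouping steps along stopping times, an operation that also appears in \cite{CF}.

\subsection*{Prerequisites}

We use standard facts on Banach lattices \cite{AB}, $C_0$-semigroups, martingales and Lie groups. Elements of $L^1(G)$ are regarded as measures. The set $\calP$ of probability measures on $G$ carries the weak topology. Convolution is jointly continuous on $\calP$, and $\nu \mapsto f * \nu$ is continuous from $\calP$ to $L^1(G)$ with its norm for each $f \in L^1(G)$. We set $[n] := \{1,\dots,n\}$.

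\subsection*{Organisation of the article}

Section~\ref{sec:concentration} contains the main tool for Theorem~\ref{thm:uniform}, which is proved along with its corollary in Section~\ref{sec:uniform}. Section~\ref{sec:tools} prepares the proof of Theorem~\ref{thm:strong} in Section~\ref{sec:strong}. These two parts can be read independently. We close with an outlook.

\section{A concentration lemma} \label{sec:concentration}

Let $\calT$ be a bounded positive $C_0$-semigroup on $L^1$ and $M := \sup_t \norm{T_t} \ge 1$. After a change of density we may assume, here and in the next section, that $\mu(\Omega) = 1$. For $\eta > 0$ put
\[
\calU_\eta := \Big\{ u \in L^\infty : \ 0 \le u \le \one, \ \int u \dx\mu \le \eta \Big\}.
\]
We start with a form of Doeblin's classical criterion; compare \cite{YK}.

\begin{lemma} \label{lem:doeblin}
If $\theta := \sup_{u \in \calU_\eta} \norm{T_t'u}_\infty < 1$ for some $t,\eta > 0$, then assertion~{\upshape (i)} of Theorem~\ref{thm:uniform} holds.
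\end{lemma}

\begin{proof}
Let $F := \frac{M}{\eta} \one \otimes \one$ and $D := T_t - F$. For a density $f$ the set $V := \{T_tf > M/\eta\}$ has measure at most $\eta$, so $\norm{(Df)^+} \le \int_V T_tf \dx\mu \le \theta$. For $f \ge 0$, the vector $D^+f$ is the supremum of the upwards directed set of all sums $\sum_i (Df_i)^+$, where $f = \sum_i f_i$ is a finite decomposition into positive vectors \cite[Theorem~1.21]{AB}. Hence $\norm{D^+} \le \theta$.

The operator $T_t - D^+ = T_t \wedge F$ maps the unit ball into an order interval, so it is weakly compact. Therefore $T_{nt} = W_n + (D^+)^n$ with weakly compact operators $W_n$ of norm at most $M+1$. Each $W_n^2$ is compact by the Dunford--Pettis theorem, and $\norm{T_{2nt} - W_n^2} \to 0$. So $\calT$ is quasi-compact. A bounded, positive and quasi-compact $C_0$-semigroup converges in norm to a projection of finite (possibly zero) rank; see \cite[Theorem~C-IV-2.1]{Na}.
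\end{proof}

If convergence fails, then a single small set carries a fixed amount of mass along a translate of every finite pattern of times:

\begin{lemma} \label{lem:concentration}
Suppose that assertion~{\upshape (i)} of Theorem~\ref{thm:uniform} fails. Then there is $c > 0$ such that, for all $n \in \bbN$ and $\eta > 0$, there are a set $V$ with $\mu(V) \le \eta$ and a density $f$ with the following property: for all $t_1,\dots,t_n \in [0,n]$ there exists $s \in [0,1]$ such that
\[
\int_V T_{t_i+s}f \dx\mu \ge c \qquad \text{for all } i \in [n].
\]
\end{lemma}

\begin{proof}
It suffices to find a function $u \in \calU_\eta$ in place of $\one_V$. Indeed, $V := \{u > c/(2M)\}$ then has measure at most $2M\eta/c$ and works with the constant $c/2$.

In the Dedekind complete lattice $L^\infty$ define
\[
\sigma_{t,\eta} := \sup_{v \in \calU_\eta} T_t'v, \qquad w_k := \inf_{t \in [0,k]} \sigma_{t,1/k}, \qquad w := \inf_{k \in \bbN} w_k.
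\]
Then $M\one \ge w_k \downarrow w \ge 0$, and $w \le \sigma_{t,\eta}$ for all $t$ and $\eta$.

\emph{Case 1: $w = 0$.} Choose $k \ge n$ such that $u := w_k/M \in \calU_\eta$. The set $\{T_\tau \one : \tau \in [0,2k]\}$ is compact in $L^1$ and thus uniformly integrable. So there is $\eta' > 0$ such that $M^{-1}T_\tau'v \in \calU_{1/k}$ for all $v \in \calU_{\eta'}$ and $\tau \in [0,2k]$. Lemma~\ref{lem:doeblin} provides $v \in \calU_{\eta'}$ and a density $f$ with $\langle v, T_{2k}f \rangle \ge 1/2$. For $r,t \in [0,k]$ we have
\[
T_{2k-r}'v = T_t' T_{2k-r-t}'v \le M \sigma_{t,1/k}.
\]
Taking the infimum over $t$ gives $T_{2k-r}'v \le M w_k = M^2 u$. Hence $\langle u, T_rf \rangle \ge 1/(2M^2)$ for all $r \in [0,k]$, and we can take $c = 1/(2M^2)$ and $s = 0$.

\emph{Case 2: $w \neq 0$.} Choose $c > 0$ such that $E_0 := \{w > 2Mc\}$ is not null, and let $(q_k)_{k \ge 1}$ enumerate the strictly positive rationals. We construct non-null sets $E_0 \supseteq E_1 \supseteq \cdots$, functions $u_k \in \calU_{2^{-k}\eta}$ and open intervals $I_k$ with $q_k \in I_k \subseteq (0,\infty)$ such that
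\begin{equation} \label{eq:nested}
T_t'u_k \ge c \quad \text{on } E_k \qquad \text{for all } t \in I_k.
\end{equation}
Suppose that $E_{k-1}$ is given. On this set $\sigma_{q_k,2^{-k-1}\eta} > 2Mc$. So there are $v \in \calU_{2^{-k-1}\eta}$ and a density $g$ supported in $E_{k-1}$ with $\langle T_{q_k}'v, g \rangle > 2Mc$. The operators $C_\delta := \frac1\delta \int_0^\delta T_s \dx s$ converge strongly to the identity as $\delta \downarrow 0$. For small $\delta$, the function $u_k := M^{-1}C_\delta'v$ thus lies in $\calU_{2^{-k}\eta}$ and satisfies $\langle T_{q_k}'u_k, g \rangle > 2c$. Hence
\[
E_k := E_{k-1} \cap \{T_{q_k}'u_k > 2c\}
\]
is not null. As $t \mapsto C_\delta T_t$ is continuous in operator norm, $t \mapsto T_t'u_k$ is continuous in the norm of $L^\infty$. This yields $I_k$.

The union of the $I_k$ is open and dense in $(0,\infty)$. For each tuple $(t_1,\dots,t_n) \in [0,n]^n$ there are therefore $s \in (0,1)$ and $K \in \bbN$ such that all $t_i + s$ lie in $I_1 \cup \dots \cup I_K$. The same $s$ and $K$ work for nearby tuples, so by compactness one $K$ works for all tuples. By~\eqref{eq:nested}, the functions $u := u_1 \vee \dots \vee u_K \in \calU_\eta$ and $f := \one_{E_K}/\mu(E_K)$ have the required property.
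\end{proof}

\section{Proof of Theorem~\ref{thm:uniform} and Corollary~\ref{cor:stochastic}} \label{sec:uniform}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
If $T_t \to P$ in norm and $P$ has finite rank, then each $m \in \Fix\calT''$ satisfies $m = P''m \in PL^1$. So (i) implies (ii) and (iii). Clearly (iii) implies (iv). We now assume that (i) fails and disprove both (ii) and (iv).

Apply Lemma~\ref{lem:concentration} successively for $n = 1,2,\dots$ to obtain sets $V_n$ and densities $f_n$. Compact pieces of orbits are uniformly integrable, so we can take $\mu(V_n)$ so small that
\[
\int_{V_n} T_tf_j \dx\mu \le 2^{-n}c \qquad \text{for all } j < n \text{ and } t \in [0,j+1].
\]
The sets $B_n := V_n \setminus \bigcup_{l > n} V_l$ are pairwise disjoint, and the pair $(B_n,f_n)$ has the property from Lemma~\ref{lem:concentration} with constant $c/2$. For $S \subseteq \bbN$ let $B_S := \bigcup_{n \in S} B_n$.

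Fix a free ultrafilter $\calV$ on $\bbN$. In the weak${}^*$ compact set of all $0 \le m \in (L^\infty)'$ with $\sup_t m(T_t'\one) \le M$, consider the closed conditions
\begin{equation} \label{eq:conditions}
m(T_t' \one_{B_S}) \ge c/2 \qquad (t \ge 0, \ S \in \calV).
\end{equation}
Finitely many of them, say for the pairs $(t_i,S_i)$, are satisfied by $m = T_sf_n$, where $n \in \bigcap_i S_i$ is large and $s \in [0,1]$ is suitably chosen. So the functionals that satisfy all of them form a non-empty, convex and weak${}^*$ compact set. It is invariant under the commuting weak${}^*$ continuous operators $T_t''$. By the Markov--Kakutani theorem it contains an element $m_\calV$ of $\Fix\calT''$.

The sets $B_{\{n,n+1,\dots\}}$ decrease to the empty set, but each has $m_\calV$-measure at least $c/2$. So (ii) fails. Finitely many distinct ultrafilters contain pairwise disjoint sets, so by~\eqref{eq:conditions} at most $2M/c$ ultrafilters give the same functional. There are $2^{\mathfrak c}$ free ultrafilters, so (iv) fails as well.
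\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stochastic}]
For $m \in \Fix\calT''$ we have $|m| \le T_t''|m|$, and both sides agree at $\one$. Thus $\Fix\calT''$ is a sublattice and is spanned by the invariant means. Now (a) follows from Theorem~\ref{thm:uniform}, since the range of a finite rank limit equals $\Fix\calT''$.

(b) The necessity is as in \cite{GM}: if $T_t \to \one \otimes g$ with $g$ strictly positive, then a closed invariant ideal that contains some $0 \neq u \ge 0$ contains $\langle u,g\rangle \one$ and equals $L^\infty$.

Conversely, let the dual semigroup be irreducible. For $0 \le m \in \Fix\calT''$ the closed ideal $\{u : m(|u|) = 0\}$ is invariant, so $m$ is zero or strictly positive. Write $m = m_a + m_s$ with $m_a \in L^1$ and $m_s$ disjoint from the band $L^1$. From $T_tm_a \in L^1$ and $T_tm_a \le m$ we get $T_tm_a \le m_a$, and equality holds because $T_t$ is stochastic. Hence $m_s \in \Fix\calT''$.

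Since $m_s \wedge \mu = 0$, there are sets $A_k$ with $m_s(\one_{A_k}) + \mu(\Omega \setminus A_k) \le 2^{-k-1}$ for $k \ge 1$. Their intersection is not null and has $m_s$-measure $0$. So $m_s$ is not strictly positive and must vanish. By Theorem~\ref{thm:uniform}, $T_t$ converges in norm to a stochastic projection onto $\Fix\calT''$. All non-zero positive elements of this sublattice are strictly positive, so it is spanned by one strictly positive density.
\end{proof}

\section{Coding and merging} \label{sec:tools}

We first translate the commutator condition into linear algebra.

\begin{lemma} \label{lem:lie}
Let $G$ be a connected Lie group without non-trivial compact normal subgroups. Then $G$ has a closed normal subgroup $N$ which contains all commutators and has one of the following properties:
\begin{enumerate}[\upshape (A)]
\item $N \cong \bbR^d$, and $G$ acts on $N$ by conjugation as a relatively compact subgroup of $\mathrm{GL}_d(\bbR)$.
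\item There are a finite-dimensional representation $(\rho,E)$ of $G$, a real analytic map $\psi : N \to E$ with $\psi(gxg^{-1}) = \rho(g)\psi(x)$, and $x_0,y_0 \in G$ such that the orbit $\rho(G)\psi([x_0,y_0])$ is unbounded.
\end{enumerate}
\end{lemma}

In case (A) all commutators have relatively compact conjugacy classes. In case (B) the commutator $[x_0,y_0]$ does not.

\begin{proof}
For a representation on $E$, let $E_b$ be the subspace of vectors with bounded orbit. We use repeatedly that bounded polynomials are constant.

Let $G$ be solvable. Its nilradical $N_0$ contains all commutators. The unique maximal compact subgroup of $N_0$ is normal in $G$ and hence trivial, so $N_0$ is simply connected. Consider $\psi = \log : N_0 \to \frn_0$ and $\rho = \Ad$. If (B) fails for these data, then all commutators lie in $\exp E_b$. For $Z \in \frn_0$ and $Y \in E_b$ the polynomial $t \mapsto e^{t \ad Z}Y$ is bounded, so $E_b$ is central in $\frn_0$. Thus (A) holds for $N = \exp E_b$.

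Now let $\frg = \frs \ltimes \frr$ be a Levi decomposition with $\frs \neq 0$. Take $N = G$ and $\psi = \Ad$, with the conjugation action on $E = \operatorname{End}(\frg)$, and suppose that (B) fails. Differentiating the commutator map gives $\ad Y \in E_b$ for all $Y \in [\frg,\frg] \supseteq \frs$. If $\ad Z$ is nilpotent and $Y \in \frs$, the polynomial $t \mapsto \ad(e^{t\ad Z}Y)$ is bounded, so $[Z,Y]$ is central in $\frg$. It follows that $\frs$ has no non-zero nilpotent element and is therefore compact. The elements of $[\frs,\frr]$ are $\ad$-nilpotent, so we also get $[\frs,[\frs,[\frs,\frr]]] = 0$, and $[\frs,\frr] = 0$ by complete reducibility. Thus $\frs$ is an ideal. By Weyl's theorem it generates a non-trivial compact normal subgroup, a contradiction.
\end{proof}

Suppose that an element $g_a \in G$ is attached to each letter $a$ of an alphabet. For a word $w = a_1 \cdots a_k$ we write $g_w := g_{a_1} \cdots g_{a_k}$; the empty word gives the identity $e$. A word is \emph{simple} if no letter occurs twice. In case (B), certain words can be read off from their products even after a bounded error on the left.

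\begin{lemma} \label{lem:coding}
Let $G$ be as in case~{\upshape (B)}. Let $\calA$ and $\calX$ be disjoint finite alphabets, let $O_a \subseteq G$ be non-empty and open for $a \in \calA$, and let $Q \subseteq G$ be compact. Call a word over $\calA \cup \calX$ \emph{admissible} if it is simple and is either empty or begins with a letter from $\calX$. Then there are $g_a \in O_a$ for $a \in \calA$ and $g_x \in G$ for $x \in \calX$ such that the sets $Qg_w$, with $w$ admissible, are pairwise disjoint.
\end{lemma}

\begin{proof}
Choose $\gamma_n \in G$ with $\norm{\rho(\gamma_n)\psi([x_0,y_0])} \to \infty$, and a free ultrafilter $\calV$ on $\bbN$. Let $H$ be the subgroup of all $g \in G$ for which $\gamma_n g \gamma_n^{-1}$ stays in a compact set for $\calV$-almost all $n$. Then $\psi(H \cap N)$ lies in the subspace $\{v \in E : \lim_\calV \norm{\rho(\gamma_n)v} < \infty\}$, and $\psi([x_0,y_0])$ does not. Composing $\psi$ with a linear functional, we get an analytic function $\Psi : N \to \bbR$ which vanishes on $H \cap N$ but not at $[x_0,y_0]$.

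There is also a non-zero analytic function $\Phi$ on $G$ which vanishes on $H$. Indeed, take $\Psi([x,\cdot\,])$ if this function is non-zero for some $x \in H$, and $\Psi([\,\cdot,y_0])$ otherwise.

We claim that, for each finite alphabet, the families $(g_a)$ that satisfy
\begin{equation} \label{eq:generic}
g_w g_{w'}^{-1} \notin H \qquad \text{for all distinct simple words } w, w'
\end{equation}
are dense. If some letter occurs in only one of $w$ and $w'$, then $\Phi(g_wg_{w'}^{-1})$ is a non-zero analytic function of the family, as one sees by assigning $e$ to all other letters. Otherwise $g_wg_{w'}^{-1} \in N$, and two letters $a,b$ occur in opposite orders in $w$ and $w'$. Assigning $e$ to the other letters turns $g_wg_{w'}^{-1}$ into a commutator of $g_a$ and $g_b$, so $\Psi(g_wg_{w'}^{-1})$ is a non-zero analytic function. The zero sets of these finitely many functions are nowhere dense, which proves the claim.

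We now use induction on the size of $\calX$; for $\calX = \emptyset$ there is nothing to prove. Suppose that the elements have been found for $\calA \cup \calX$, and let $x$ be a new letter. The conclusion is stable under small perturbations, so we may assume~\eqref{eq:generic}. Let $C$ be the union of the compact sets $g_{w_1}^{-1}Q^{-1}Qg_wg_{w_2}^{-1}$ over all simple words $w_1,w,w_2$ in the old alphabet. For $\calV$-almost all $n$, the element $g_x := \gamma_n$ satisfies
\[
g_x \notin C \qquad \text{and} \qquad g_x g_w g_{w'}^{-1} g_x^{-1} \notin C \quad \text{for all distinct old simple words } w,w'.
\]
Each new admissible word has the form $w_1xw_2$ with an old admissible word $w_1$. By the first condition, $Qg_{w_1xw_2}$ meets none of the old sets. If it meets $Qg_{w_1'xw_2'}$, then $g_xg_{w_2}g_{w_2'}^{-1}g_x^{-1} \in C$, so $w_2 = w_2'$. Then $Qg_{w_1}$ meets $Qg_{w_1'}$, so $w_1 = w_1'$.
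\end{proof}

The next lemma concerns a random map on $\bbN$. Fix $p \in (0,1)$. For $R \in \bbN$ let $\tau_1,\tau_2,\dots$ be independent random variables, each of which is set to $1$ with probability $1-p$ and is drawn uniformly from $[R]$ with probability $p$. Consider the orbits of the map $j \mapsto j + \tau_j$, and let
\[
\zeta := \min\{ j > 2R : \ \tau_{j-R} = \dots = \tau_{j-1} = 1 \}.
\]
Then $\bbE\zeta < \infty$. No jump exceeds $R$, so the orbit of every $t \in [R]$ passes through $\zeta$. Let $d_t < \zeta$ be the number of steps it needs to get there.

\begin{lemma} \label{lem:merging}
Let $t,t'$ be uniform on $[R]$, independent of each other and of $(\tau_j)$. For each $\ell \in \bbN$ we have $\bbP(|d_t - d_{t'}| < \ell) \to 0$ as $R \to \infty$.
\end{lemma}

\begin{proof}
Up to their first common point, the two orbits use disjoint sets of the variables $\tau_j$. Up to this point they are thus distributed like two independent random walks $A,B$ with $A_0 = t$, $B_0 = t'$ and steps distributed like $\tau_1$. So $d_t - d_{t'}$ has the law of $D := i - i'$, where $A_i = B_{i'}$ is the first common point of these walks.

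Fix $k \in \bbN$, and let $T$ be the time at which $A$ makes its $k$-th uniformly drawn step. Then $T$ is a sum of $k$ independent geometric variables, and its law does not depend on $R$.

We have $A_i \le (i+1)R$ and $\bbP(A_i = y) \le 1/R$ for all $y$. Since $\bbE\tau_1 \ge pR/2$, Wald's identity shows that $B$ visits on average at most $2(i+2)/p$ points in $[1,(i+1)R]$. Hence $A_i$ lies in the range of $B$ with probability at most $2(i+2)/(pR)$. So with probability tending to $1$ as $R \to \infty$, none of $A_0,\dots,A_T$ lies in this range. On this event $D = T + D'$, where $D'$ is a function of $A_T$, of the steps of $A$ after time $T$, and of $B$.

Write $A_T = Z + T - k$, where $Z$ is the sum of $t$ and the first $k$ uniformly drawn steps. Then $Z$ is independent of $T$. As $t$ is uniform on $[R]$, the laws of $(T,A_T)$ and $(T,Z)$ differ by at most $\bbE T/R$ on every event. Consequently,
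\[
\limsup_{R \to \infty} \bbP(|D| < \ell) \le \sup_{y \in \bbZ} \bbP(|T - y| < \ell).
\]
The right hand side tends to $0$ as $k \to \infty$ by the central limit theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}} \label{sec:strong}

The next lemma is the inductive step in the construction of ergodic measures that do not mix. The idea is as follows. Occasionally the walk is multiplied by an almost invariantly distributed element, which hides its origin. This element also determines how many further factors are packed into the same step. It can be recovered if one knows the position and the exact time, but not after averaging over time.

\begin{lemma} \label{lem:step}
Let $G$ be amenable and as in case~{\upshape (B)} of Lemma~\ref{lem:lie}. Let $f,\varphi \in L^1_0(G)$ have norm at most $1$, with $f$ compactly supported. Let $p,\epsilon,\alpha \in (0,1)$ and $\ell \in \bbN$ with $(1-p)^\ell < \epsilon$. Let $\emptyset \neq \calN \subseteq \calP$ be open with $\norm{f * \lambda^\ell} > \alpha$ for all $\lambda \in \calN$.

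Then there is $n \in \bbN$ such that, for every $L \in \bbN$, some $\nu \in (1-p)\calN + p\calP$ satisfies
\[
\norm{\varphi * C_n(\nu)} < 3\epsilon \qquad \text{and} \qquad \norm{f * \nu^L} > \alpha - 8\epsilon.
\]
\end{lemma}

It is essential that $n$ does not depend on $L$.

\begin{proof}
\emph{Step 1: Parameters.} Averages of finitely many point masses are dense in $\calP$, so $\calN$ contains a measure $\lambda_0 = \frac1q \sum_{a=1}^q \delta_{y_a}$. The functions $\varphi * \lambda_0^k$ lie in $L^1_0(G)$. Reiter's condition for amenability thus yields $\kappa_0 \in \calP$ with $\norm{\varphi * \lambda_0^k * \kappa_0} < \epsilon$ for $0 \le k < \ell$, and we may take $\kappa_0 = \frac1r \sum_{b=1}^r \delta_{z_b}$. Note also that $\norm{f * \lambda_0^k * \delta_{z_b}} \ge \norm{f * \lambda_0^\ell} > \alpha$ for these $k$.

By continuity there are relatively compact open sets $Y_a \ni y_a$ and $Z_b \ni z_b$ with the following property. If $\lambda_a$ and $\kappa_b$ are any probability measures on $Y_a$ and $Z_b$, then $\lambda := \frac1q \sum_a \lambda_a$ and $\kappa := \frac1r \sum_b \kappa_b$ satisfy
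\begin{equation} \label{eq:robust}
\lambda \in \calN, \quad \norm{\varphi * \lambda^k * \kappa} < \epsilon, \quad \norm{f * \lambda^k * \kappa_b} > \alpha \qquad (0 \le k < \ell, \ b \in [r]).
\end{equation}
Let $Q$ be a compact set that supports all functions $f * \lambda^k * \kappa_b$ of this form.

By Lemma~\ref{lem:merging} we can fix $R$ such that, for independent uniform $t_1,\dots,t_r \in [R]$, the event
\begin{equation} \label{eq:separated}
|d_{t_b} - d_{t_{b'}}| \ge \ell \qquad \text{for all } b \neq b'
\end{equation}
has probability greater than $1 - \epsilon$. Choose $n$ with $2(1/p + \bbE\zeta)/n < \epsilon$.

Now let $L$ be given. As $\norm{f * \nu^L}$ decreases in $L$, we may enlarge $L$ and assume that $\bbP(\zeta + \ell > L) < \epsilon$. Choose an integer $m > (2LR)^2/\epsilon$ and take the formally disjoint alphabets
\[
\calA := [q] \times [m], \qquad \calB := [r] \times [m], \qquad \calX := [R]^r \times [m].
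\]
Apply Lemma~\ref{lem:coding} to $\calA \cup \calB$, $\calX$ and $Q$, with the open set $Y_a$ for $(a,i) \in \calA$ and $Z_b$ for $(b,i) \in \calB$. Let $\lambda$ and $\kappa$ be the laws of the group elements attached to a uniform letter from $\calA$ and from $\calB$, respectively. They satisfy~\eqref{eq:robust}.

\emph{Step 2: The measure.} Let $W_1,W_2,\dots$ be independent random words, called \emph{tokens}, of the following kind.
\begin{itemize}
\item With probability $1-p$ a token is \emph{short}. It then consists of one uniform letter from $\calA$, and its \emph{span} is $1$.
\item With probability $p$ it is \emph{long}. It is then a word $vx$, where $v = (b,i) \in \calB$ and $x = (t_1,\dots,t_r,i') \in \calX$ are independent and uniform, and its span is $t_b$.
\end{itemize}
Set $j_0 := 1$ and $j_{k+1} := j_k + \operatorname{span}(W_{j_k})$. The numbers $j_k - 1$ are stopping times, so the blocks $W_{j_k} \cdots W_{j_{k+1}-1}$ are independent and identically distributed. Let $S_k \in G$ be the product belonging to the word $W_1 \cdots W_{j_k-1}$, and let $\nu$ be the law of $S_1$. Then $S_k$ has law $\nu^k$, and $\nu \in (1-p)\lambda + p\calP$.

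Let $\sigma$ be the index of the first long token. From now on $v,x,b$ and $t_1,\dots,t_r$ refer to this token. The four objects
\begin{equation} \label{eq:independent}
(\sigma, W_1,\dots,W_{\sigma-1}), \qquad v, \qquad x, \qquad (W_{\sigma+j})_{j \ge 1}
\end{equation}
are independent. Given $\sigma$, the element $S_{\sigma-1}$ has law $\lambda^{\sigma-1}$.

The variables $\tau_j := \operatorname{span}(W_{\sigma+j})$ are distributed as in Lemma~\ref{lem:merging}; define $\zeta$ and $d_t$ by means of them. Let $\zeta = \zeta_0 < \zeta_1 < \cdots$ be the orbit of $\zeta$, and set
\[
w_k := x\, W_{\sigma+1} \cdots W_{\sigma + \zeta_k - 1}, \qquad \Delta := \sigma + d_{t_b}.
\]
Since $j_\sigma = \sigma + t_b$, we have $j_{\Delta+k} = \sigma + \zeta_k$ and therefore
\begin{equation} \label{eq:factorisation}
S_{\Delta+k} = S_{\sigma-1}\, g_v\, g_{w_k} \qquad (k \ge 0).
\end{equation}
The word $w_k$ depends only on the last two objects in~\eqref{eq:independent}.

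\emph{Step 3: The Ces\`aro mean.} By~\eqref{eq:factorisation}, the law of $S_{\Delta+k}$ is
\[
\sum_{j \ge 0} p(1-p)^j\, \lambda^j * \kappa * \omega_k,
\]
where $\omega_k$ is the law of $g_{w_k}$. By~\eqref{eq:robust}, the convolution of $\varphi$ with this measure has norm at most $\epsilon + (1-p)^\ell < 2\epsilon$. Moreover,
\[
\bbE \Big\lVert \frac1n \sum_{k=0}^{n-1} (\delta_{S_k} - \delta_{S_{\Delta+k}}) \Big\rVert \le \frac{2\,\bbE\Delta}{n} < \epsilon.
\]
Hence $\norm{\varphi * C_n(\nu)} < 3\epsilon$.

\emph{Step 4: The $L$-th power.} Let $\calE$ be the event that $\sigma \le \ell$, that $\zeta + \ell \le L$, that \eqref{eq:separated} holds, and that the word $w := w_{L-\Delta}$ is simple. The first two conditions ensure that $\Delta \le L$. The word $w$ is an initial segment of $xW_{\sigma+1} \cdots W_{\sigma+LR}$. The latter has at most $2LR+1$ letters, whose last coordinates are independent and uniform in $[m]$. So a repetition has probability at most $(2LR)^2/m < \epsilon$. Altogether $\bbP(\calE) > 1 - 4\epsilon$.

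On $\calE$, the word $w$ determines $\sigma$ and $b$. Indeed, put $k := L - \Delta$. From $w$ we read off $t_1,\dots,t_r$ and the finite sequence $\tau_1,\dots,\tau_{\zeta_k-1}$. This sequence determines $\zeta$, all $d_t$ and $k$. So we know $\sigma + d_{t_b} = L - k$. Since $1 \le \sigma \le \ell$, condition~\eqref{eq:separated} leaves only one possibility for $b$, and hence for $\sigma$.

Let $\bar w$ be a word for which $\calE \cap \{w = \bar w\}$ has non-zero probability. This event depends on the first object in~\eqref{eq:independent} only through $\sigma$, and it fixes $\sigma$ and $b$. By~\eqref{eq:factorisation}, the conditional law of $S_L$ is therefore
\[
\lambda^{\sigma-1} * \kappa_{\bar w} * \delta_{g_{\bar w}}
\]
for some probability measure $\kappa_{\bar w}$ on $Z_b$. The convolution of $f$ with this law is supported in $Qg_{\bar w}$ and has norm greater than $\alpha$ by~\eqref{eq:robust}. The words $\bar w$ are admissible, so the sets $Qg_{\bar w}$ are disjoint. It follows that
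\[
\norm{f * \nu^L} \ge \alpha\, \bbP(\calE) - (1 - \bbP(\calE)) > \alpha - 8\epsilon. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
A connected locally compact group $G$ has a largest compact normal subgroup $K$, and $G/K$ is a Lie group \cite{Iw, MZ}. Lemma~\ref{lem:lie} applies to $G/K$. Neither amenability nor the commutator condition changes on passing from $G$ to $G/K$.

``(i) $\Rightarrow$ (ii)'' A measure with support $G$ is strictly aperiodic.

``(ii) $\Rightarrow$ (iii)'' Suppose that (iii) fails. Then $G/K$ is amenable and as in case~(B). It suffices to disprove (ii) on $G/K$. Indeed, the $K$-invariant lift $\nu$ of a measure $\bar\nu$ on $G/K$ satisfies $\norm{f * \sum_k c_k \nu^k} = \norm{\bar f * \sum_k c_k \bar\nu^k}$ for finite sums over $k \ge 1$, where $\bar f$ is the image of $f$; and $\nu$ has full support if $\bar\nu$ does. So let $K = \{e\}$.

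Fix a compactly supported $f \in L^1_0(G)$ of norm $1$. Let $(\varphi_k)$ be a sequence in the unit ball of $L^1_0(G)$, every tail of which is dense in this ball. Let $(\chi_k)$ be non-zero positive functions in $C_c(G)$ such that every non-empty open set contains the support of one of them. Let $\beta$ be a complete metric for $\calP$ with $\beta(\nu,\nu') \le \norm{\nu-\nu'}$, such as a bounded Lipschitz metric. Put $\epsilon_k := 2^{-k-5}$, $\alpha_1 := 3/4$ and $\alpha_{k+1} := \alpha_k - 8\epsilon_k > 1/2$.

We construct measures $\nu_k \in \calP$, numbers $p_k \in (0,2^{-k}]$ and integers $\ell_k \ge k$ and $n_k$ such that
\begin{equation} \label{eq:induction}
2p_kn_i \le \epsilon_k \ \text{ for } i < k, \qquad (1-p_k)^{\ell_k} < \epsilon_k, \qquad \norm{f * \nu_k^{\ell_k}} > \alpha_k.
\end{equation}
Start with $\nu_1 = \delta_e$, $p_1 = 1/2$ and a large $\ell_1$. Given $\nu_k,p_k,\ell_k$ and $n_1,\dots,n_{k-1}$, let $\calN_k$ be the open set of all $\lambda \in \calP$ that satisfy
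\begin{gather*}
\beta(\lambda,\nu_k) < 2^{-k}, \qquad \norm{f * \lambda^{\ell_k}} > \alpha_k, \qquad \lambda(\chi_i) > (1-2^{-k})\nu_k(\chi_i) \ \text{ for } i \le k, \\
\norm{\varphi_i * C_{n_i}(\lambda) - \varphi_i * C_{n_i}(\nu_k)} < \epsilon_k \ \text{ for } i < k.
\end{gather*}
It is non-empty, as one sees by mixing $\nu_k$ with a small multiple of a measure of full support. Lemma~\ref{lem:step}, applied to $f,\varphi_k,p_k,\epsilon_k,\alpha_k,\ell_k$ and $\calN_k$, gives $n_k$. Next choose $p_{k+1}$ and $\ell_{k+1}$ according to the first two conditions in~\eqref{eq:induction}. For $L = \ell_{k+1}$ the lemma then gives $\lambda_k \in \calN_k$ and $\nu_{k+1} \in (1-p_k)\lambda_k + p_k\calP$ such that the third condition holds and $\norm{\varphi_k * C_{n_k}(\nu_{k+1})} < 3\epsilon_k$.

Since $\norm{\nu_{k+1} - \lambda_k} \le 2p_k$, the sequence $(\nu_k)$ converges to some $\nu \in \calP$. We make three observations.
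\begin{enumerate}[\upshape (a)]
\item We have $\nu_{i+1}(\chi_i) > 0$ and $\nu_{k+1}(\chi_i) \ge (1-2^{-k})^2 \nu_k(\chi_i)$ for $k > i$. So $\nu(\chi_i) > 0$ for all $i$, and $\supp\nu = G$.

\item For $k > i$, passing from $\nu_k$ to $\nu_{k+1}$ changes $\varphi_i * C_{n_i}$ by at most $\epsilon_k + 2p_kn_i \le 2\epsilon_k$ in norm. Thus $\norm{\varphi_i * C_{n_i}(\nu)} \le 5\epsilon_i$, and $\inf_n \norm{\varphi * C_n(\nu)} = 0$ for all $\varphi \in L^1_0(G)$. For fixed $n$ we have $\norm{C_j(\nu) - C_n(\nu) * C_j(\nu)} \to 0$ as $j \to \infty$, so $\nu$ is ergodic.

\item For each $L$, \eqref{eq:induction} gives $\norm{f * \nu^L} = \lim_k \norm{f * \nu_k^L} \ge 1/2$.
\end{enumerate}
Hence (ii) fails.

``(iii) $\Rightarrow$ (i)'' Only amenable groups carry ergodic measures \cite{Ro81}, so we may assume that $G/K$ is as in case~(A). Let $\nu$ be ergodic and strictly aperiodic, and let $T$ be the operator $f \mapsto f * \nu$. Fixed points of $T'$ are called \emph{harmonic}, and ergodicity forces them to be constant. Hence $\nu$ is \emph{adapted}, i.e., it is not supported by a proper closed subgroup.

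The measure $\tilde\nu := \nu \otimes \delta_1$ on $\Gamma := G \times \bbZ$ is adapted as well. Indeed, the closed subgroup generated by its support meets $G \times \{0\}$ in a subgroup $G_0$ which is normalised by $\supp\nu$ and is therefore normal. As $\supp\nu$ lies in one coset of $G_0$, we get $G_0 = G$.

Suppose that $\norm{T^nf} \not\to 0$ for some $f \in L^1_0(G)$. Choose unit vectors $u_n \in L^\infty(G)$ with $\langle u_n, T^nf \rangle = \norm{T^nf}$. For $k \in \bbZ$ let $U(\cdot,k)$ be the weak${}^*$ limit of $(T')^{n-k}u_n$ along a fixed free ultrafilter. Then $U \in L^\infty(\Gamma)$ is $\tilde\nu$-harmonic and not constant. Let $\calH$ be the space of bounded complex $\tilde\nu$-harmonic functions $h$ with $\sup_g |h(yg) - h(g)| \to 0$ as $y \to e$. The functions $g \mapsto \langle U, \varphi * \delta_g \rangle$, for $\varphi \in L^1(\Gamma)$, lie in $\calH$ and are not all constant. We reach a contradiction by showing that $\calH$ consists of constants.

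First let $K = \{e\}$, and let $h \in \calH$. Let $S_n = X_1 \cdots X_n$ be the $\tilde\nu$-walk, and set
\[
F_n(g) := h(gS_n), \qquad F_n^*(g) := h(gS_nX_{n+2}X_{n+1}).
\]
These functions are equicontinuous in $g$. For each $g$, $(F_n(g))$ is a bounded martingale, and
\[
\sum_n \bbE|F_n^*(g) - F_n(g)|^2 = \sum_n \bbE|F_{n+2}(g) - F_n(g)|^2 < \infty.
\]
So almost surely $F_n$ and $F_n^*$ converge locally uniformly to the same function $F$, and $\bbE F = h$. We have $F_{n+2}(g) = F_n^*(gv_n)$ for $v_n := S_n[X_{n+1},X_{n+2}]S_n^{-1}$. Hence $F(\,\cdot\, v) = F$ for each cluster point $v$ of $(v_n)$.

Let $x,y \in \supp\tilde\nu$ and $\gamma \in \Gamma$. Conjugation by $S_n$ on $N$ is an adapted random walk on a compact group. Closed subsemigroups of compact groups are groups. By compactness, this walk thus enters a given non-empty open set within a bounded time, with a probability that is bounded below uniformly in the starting point. The next two steps then lie in given neighbourhoods of $x$ and $y$ with a fixed non-zero probability. It follows that $v := \gamma[x,y]\gamma^{-1}$ is almost surely a cluster point of $(v_n)$, and so $h(\,\cdot\, v) = h$. These elements $v$ generate a closed normal subgroup with abelian quotient. Hence $h$ is constant by the Choquet--Deny theorem for abelian groups \cite{CD}.

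For general $K$, this argument shows that the $K$-invariant elements of $\calH$ are constant. By Furstenberg's construction of the Poisson space \cite[Chapitre~I]{Az}, $\calH$ with the left translation action is isometrically isomorphic to $C(\Pi)$ for a compact $\Gamma$-space $\Pi$. So $K$ acts transitively on $\Pi$. By the Peter--Weyl theorem, the $K$-isotypic subspaces of $\calH$ are finite-dimensional and span a dense subspace. They are $\Gamma$-invariant, since $\bbZ$ is central and the connected group $G$ acts trivially on the discrete dual of $K$. An element of such a subspace is thus a continuous harmonic function on a compact group in which $\Gamma$ has dense image. The sets where its real and imaginary parts are maximal are stable under right multiplication by the image of $\supp\tilde\nu$, so they are the whole group. Hence all elements of $\calH$ are constant.
\end{proof}

\section{Outlook}

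Theorem~\ref{thm:uniform} only covers limits of finite rank, and the proof of Lemma~\ref{lem:concentration} depends on strong continuity. We do not know whether Corollary~\ref{cor:stochastic} holds without any regularity in time. Nor do we know whether a bounded positive $C_0$-semigroup on $L^1$ converges uniformly whenever the norm closed convex hull of each dual orbit contains a fixed point.

The construction in Section~\ref{sec:strong} uses only amenability and the conclusion of Lemma~\ref{lem:coding}, so it applies to every locally compact group with these two properties. A classification beyond connected groups must take a different form, since discrete groups satisfy assertion~(i) of Theorem~\ref{thm:strong} \cite{Ja}. We also leave open the analogous classification for convolution semigroups in continuous time.

\begin{thebibliography}{99}

\bibitem{AB} C.~D. Aliprantis and O.~Burkinshaw, \emph{Positive operators}, Springer, 2006.

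\bibitem{Na} W.~Arendt et al., \emph{One-parameter semigroups of positive operators} (R.~Nagel, ed.), Lecture Notes in Math. 1184, Springer, 1986.

\bibitem{Az} R.~Azencott, \emph{Espaces de Poisson des groupes localement compacts}, Lecture Notes in Math. 148, Springer, 1970.

\bibitem{BF} T.~B\'enard and J.~Frisch, Classification of Choquet--Deny Lie groups, arXiv:2609.11731.

\bibitem{CF} K.~Chawla and J.~Frisch, Non-realizability of the Poisson boundary, arXiv:2506.14029.

\bibitem{CD} G.~Choquet and J.~Deny, Sur l'\'equation de convolution $\mu = \mu * \sigma$, \emph{C. R. Acad. Sci. Paris} 250 (1960).

\bibitem{DH} P.~Diaconis and R.~Hough, Random walk on unipotent matrix groups, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021).

\bibitem{FHTV} J.~Frisch, Y.~Hartman, O.~Tamuz and P.~Vahidi Ferdowsi, Choquet--Deny groups and the infinite conjugacy class property, \emph{Ann. of Math.} 190 (2019).

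\bibitem{Gl} S.~Glasner, On Choquet--Deny measures, \emph{Ann. Inst. H. Poincar\'e Sect. B} 12 (1976).

\bibitem{GM} J.~Gl\"uck and F.~G. Martin, Uniform convergence of stochastic semigroups, arXiv:2005.08372.

\bibitem{Gr} E.~Granirer, Criteria for compactness and for discreteness of locally compact amenable groups, \emph{Proc. Amer. Math. Soc.} 40 (1973).

\bibitem{Ho} S.~Horowitz, Transition probabilities and contractions of $L_\infty$, \emph{Z. Wahrsch. Verw. Gebiete} 24 (1972).

\bibitem{Iw} K.~Iwasawa, On some types of topological groups, \emph{Ann. of Math.} 50 (1949).

\bibitem{Ja} W.~Jaworski, Ergodic and mixing probability measures on [SIN] groups, \emph{J. Theoret. Probab.} 17 (2004).

\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik, Random walks on discrete groups: boundary and entropy, \emph{Ann. Probab.} 11 (1983).

\bibitem{LW} M.~Lin and R.~Wittmann, Averages of unitary representations and weak mixing of random walks, \emph{Studia Math.} 114 (1995).

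\bibitem{Lo} H.~P. Lotz, Uniform ergodic theorems for Markov operators on $C(X)$, \emph{Math. Z.} 178 (1981).

\bibitem{MZ} D.~Montgomery and L.~Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem{PR} K.~Pich\'or and R.~Rudnicki, Continuous Markov semigroups and stability of transport equations, \emph{J. Math. Anal. Appl.} 249 (2000).

\bibitem{Ro76} J.~Rosenblatt, Invariant means and invariant ideals in $L_\infty(G)$ for a locally compact group $G$, \emph{J. Funct. Anal.} 21 (1976).

\bibitem{Ro81} J.~Rosenblatt, Ergodic and mixing random walks on locally compact groups, \emph{Math. Ann.} 257 (1981).

\bibitem{Ru} W.~Rudin, Invariant means on $L^\infty$, \emph{Studia Math.} 44 (1972).

\bibitem{YK} K.~Yosida and S.~Kakutani, Operator-theoretical treatment of Markoff's process and mean ergodic theorem, \emph{Ann. of Math.} 42 (1941).

\end{thebibliography}

\end{document}
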